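\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand\cG{\mathscr{G}}
\newcommand\CC{\mathbb{C}} \newcommand\FF{\mathbb{F}} \newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}} \newcommand\RR{\mathbb{R}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\Qbar{\bar{\QQ}}
\newcommand\bX{\mathbf{X}} \newcommand\bC{\mathbf{C}}
\newcommand\SL{\mathrm{SL}}
\renewcommand\H{\operatorname{H}}
\DeclareMathOperator{\aut}{Aut} \DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Br}{Br} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv} \DeclareMathOperator{\cores}{cor}
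\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{Spec} \DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title{The degree of a field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective variety over $\Qbar$ with $N<\infty$ automorphisms has a model over an extension of its field of moduli of degree dividing $N$. The same holds for varieties with a structure, and in general for finite gerbes over number fields. Using a recent theorem of Demeio, we show that the extension can be chosen cyclic.

We deduce that a curve of genus $g\ge2$ over $\Qbar$ is defined over an extension of degree at most $2\sqrt{g-1}$ of its field of moduli, and we construct curves attaining this bound for infinitely many $g$. For varieties of general type, the optimal order of growth is the square root of the volume.
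\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective variety over $\Qbar$. We allow $X$ to carry an algebraic structure in the sense of \cite[\S5]{BV}, such as a polarization, a cycle, an endomorphism or a map to $\PP^1$. Assume that the group $\aut(X)$ of automorphisms respecting the structure is finite.

\begin{question*}
How small can a number field be, if $X$ has a model over it?
\end{question*}

\subsection*{Fields of moduli}

Every such field contains the \emph{field of moduli} $k_X$, which is the fixed field of the elements $\sigma\in\gal(\Qbar/\QQ)$ with $\sigma^*X\simeq X$. In general there is no model over $k_X$ itself. Write $d(X)$ for the least degree over $k_X$ of a field of definition. The question becomes the following.

\begin{question*}
How large can $d(X)$ be?
\end{question*}

\subsection*{Known results}

By Weil's descent theorem \cite{Weil}, $d(X)=1$ if $\aut(X)$ is trivial. Much of the later work gives other criteria for $d(X)=1$. P.~D\`ebes, J.-C.~Douai and M.~Emsalem did this for covers and curves \cite{DD,DE}. G.~Bresciani proved that $d(X)=1$ for smooth plane curves of degree prime to $6$ \cite{plane}. For criteria in higher dimension, see \cite{BV,BY}.

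Upper bounds are known in some settings. G.~Derome derived such bounds from the work of D\`ebes, Douai and Emsalem \cite{Derome}. For curves, the method of \cite{DE} gives a bound which is linear in the genus. For structures on $\PP^n$, Bresciani \cite{uniform} found a bound depending only on $n$, answering a question of J.~Doyle and J.~Silverman \cite{DS}.

For an arbitrary $X$ with $G=\aut(X)$, the available argument first makes the outer Galois action on $G$ trivial and then splits some Brauer classes, see \cite{DD,DS}. The first step may cost a degree $|\operatorname{Out}(G)|$, which is about $p^{r^2}$ for $G=(\ZZ/p)^r$.

In the other direction, J.~Wolfart asked whether $d(C)\le2$ for every curve \cite[\S5]{Wolfart}. This is false: D.~Bragg and M.~Lieblich showed that every finite gerbe is the residual gerbe of a curve \cite{BL}, so $d(C)$ is unbounded. They ask how the genus of such a curve compares with the index of the gerbe.

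\subsection*{New results}

Our main result extends Weil's theorem to all finite automorphism groups.

\begin{theorem}\label{thm:main}
Let $X$ be a projective variety over $\Qbar$, possibly with a structure, such that $\aut(X)$ is finite. Then $X$ has a model over an extension of $k_X$ of degree dividing $|\aut(X)|$.
\end{theorem}

For every $N$ there is a curve with $d(C)=|\aut(C)|=N$, and there is no bound in terms of the exponent of $\aut(X)$; see Remark~\ref{rmk:sharp}. Theorem~\ref{thm:main} leads to the optimal replacement for Wolfart's bound.

\begin{theorem}\label{thm:curves}
Every smooth projective curve $C$ of genus $g\ge2$ over $\Qbar$ satisfies
\[d(C)\le 2\sqrt{g-1}.\]
For every $m\ge2$, equality holds for some curve of genus $4^m+1$.
\end{theorem}

The same rate of growth holds in every dimension. Recall that the volume of a variety of general type is $K_X^n$ when $K_X$ is nef.

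\begin{theorem}\label{thm:gentype}
For every $n\ge1$ there is a constant $c_n$ such that every smooth projective $n$-dimensional variety of general type $X$ over $\Qbar$ satisfies
\[d(X)\le c_n\sqrt{\vol(X)}.\]
The exponent $1/2$ cannot be lowered for any $n$.
\end{theorem}

Here are two further applications.

\begin{corollary}\label{cor:applications}
\begin{enumerate}[(i)]
\item Let $Z\subset\PP^n_{\Qbar}$, $n\ge2$, be a smooth hypersurface of degree $e\ge3$ with $N$ linear automorphisms. Up to a change of coordinates, $Z$ is defined by a polynomial over an extension of degree dividing $\gcd(e,n+1)N$ of the field of moduli of $(\PP^n,Z)$.
\item A connected cover $C\to\PP^1_{\Qbar}$ of degree $e$, for instance a Belyi map, is defined over an extension of degree at most $\sqrt e$ of its field of moduli.
\end{enumerate}
\end{corollary}

\subsection*{Finite gerbes}

The models of $X$ are the points of a finite gerbe over $k_X$, the \emph{residual gerbe} \cite[\S3]{BV}. Its degree, i.e.\ the order of the automorphism group of a geometric point, is $|\aut(X)|$. Hence Theorem~\ref{thm:main} is a case of the following.

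\begin{theorem}\label{thm:gerbe}
A finite gerbe of degree $N$ over a number field is split by an extension of degree dividing $N$.
\end{theorem}

Equivalently, a homogeneous space of $\SL_n$ with geometric stabilizers of order $N$ has a closed point of degree dividing $N$. For gerbes banded by $\mu_N$, this is the equality of period and index due to Albert, Brauer, Hasse and Noether. Their theorem says more: the splitting field can be taken cyclic, and it is enough to prescribe finitely many local degrees. This also holds for all finite gerbes.

\begin{theorem}\label{thm:cyclic}
Let $\cG$ be a finite gerbe of degree $N$ over a number field $k$. There is a finite set $S$ of finite places of $k$ such that $\cG$ is split by every cyclic extension $K/k$ of degree $N$ which has local degree $N$ at the places of $S$ and is totally imaginary if $N$ is even.

In particular, in Theorem~\ref{thm:main} the extension can be chosen cyclic.
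\end{theorem}

The proof of Theorem~\ref{thm:cyclic} uses a theorem from a recent preprint of J.~Demeio \cite{Demeio}, which we state in \S\ref{sect:cyclic}. No other result of this paper depends on it.

\subsection*{A remark about the proofs}

The greatest common divisor of the degrees of the splitting fields is much more accessible than their minimum. It can be bounded one prime at a time with Sylow subgroups, and it is governed by the Brauer--Manin obstruction \cite{HW}. However, it can be $1$ for a gerbe without rational points \cite{Florence}, so it gives no bound for $d(X)$.

To find a single small field, we never trivialize the Galois action. Locally, a cyclic extension of degree $q=p^s$ kills $\H^2$ of every $\FF_p$-representation of dimension less than $q$. The remaining global obstruction is removed by applying the same principle to auxiliary representations of one dimension more. We keep the Tate--Shafarevich groups fixed by using linearly disjoint extensions, an idea that Y.~Liang used for Brauer groups \cite{Liang}.

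The extremal curves of Theorem~\ref{thm:curves} come from the special case of the Grunwald--Wang theorem. We construct them with an obstruction class of order $N$ whose localizations all have order at most $N/2$.

\subsection*{Notations and conventions}

All fields have characteristic $0$, and $\Gamma_F$ is the absolute Galois group of $F$. For a finite $\Gamma_F$-module $A$, we set $A'=\Hom(A,\bar F^*)$. Over a number field, $\Sha^i(k,A)\subset\H^i(k,A)$ is the subgroup of everywhere locally trivial classes. We write $\Br(F)\{p\}$ for the $p$-primary part of the Brauer group, and $\zeta_n=e^{2\pi i/n}$.

\section{Gerbes and group extensions}\label{sect:gerbes}

A finite gerbe $\cG$ over a field $F$ is a quotient stack $[\spec\bar F/\Pi]$, where
\begin{equation}\label{eq:ext}
1\to G\to\Pi\to\Gamma_F\to1
\end{equation}
is an exact sequence of profinite groups with $G$ finite. We call $G$ the \emph{group} of $\cG$. An extension $L/F$ \emph{splits} $\cG$ if $\cG(L)\ne\emptyset$. For $L\subset\bar F$, this means that \eqref{eq:ext} has a continuous section over $\Gamma_L$; see \cite[Appendix A]{plane}. If $G$ is abelian, then \eqref{eq:ext} has a class $\alpha\in\H^2(F,G)$, and $L$ splits $\cG$ if and only if $\alpha_L=0$.

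If $H\subset G$ is normal in $\Pi$, we write $\cG/H$ for the gerbe given by $\Pi/H$. The fiber $\cG_y$ of $\cG\to\cG/H$ over a point $y\in(\cG/H)(L)$ is a gerbe over $L$ with group $H$.

For the residual gerbe of $X$, or its base change to a number field $k\supset k_X$, the group $\Pi$ consists of the automorphisms of $X$ as a $k$-scheme which respect the structure. Sections of \eqref{eq:ext} are then Weil descent data.

The next lemma is the Frattini argument; its use for gerbes goes back to T.~A.~Springer \cite[Theorem 3.4]{Springer}.

\begin{lemma}\label{lem:frattini}
Let $\cG$ be a finite gerbe of degree $N$ over $F$. There are gerbes $\cG_p$ over $F$, one for each prime $p\mid N$, such that the degree of $\cG_p$ is the $p$-part of $N$ and every field which splits all the $\cG_p$ splits $\cG$.
\end{lemma}

\begin{proof}
Among the closed subgroups $\Pi_0\subset\Pi$ which surject onto $\Gamma_F$, choose one for which $G_0=\Pi_0\cap G$ has minimal order. Let $P$ be a Sylow subgroup of $G_0$. Its conjugates in $\Pi_0$ are conjugate under $G_0$, so its normalizer in $\Pi_0$ surjects onto $\Gamma_F$. By minimality, this normalizer contains $G_0$. Hence $G_0$ is the product of its Sylow subgroups $G_p$.

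It follows that $\Pi_0$ is the fibered product over $\Gamma_F$ of the groups $\Pi_p=\Pi_0/\prod_{\ell\ne p}G_\ell$, and sections of the $\Pi_p$ give a section of $\Pi$. Define $\cG_p$ by $\Pi_p\times(\ZZ/p)^j$, where $j$ is chosen to give the required degree.
\end{proof}

\section{Splitting a gerbe over a number field}\label{sect:split}

We use three classical results. Here $A$ is a finite Galois module.

\begin{enumerate}[(A)]
\item \emph{Local duality} \cite[I.2.3]{Milne}. Over a non-archimedean local field $F$, the group $\H^2(F,A)$ is dual to $\H^0(F,A')$. Restriction to a finite extension is dual to the norm.
\item \emph{Poitou--Tate duality} \cite[I.4.8, I.4.10]{Milne}. Over a number field $k$, a class in $\H^2(k,A)$ vanishes at almost all places. There is a perfect pairing between $\Sha^2(k,A)$ and $\Sha^1(k,A')$, functorial in $A$. The group $\H^3(k,A)$ injects into the product of the groups $\H^3(k_v,A)$ for $v$ real.
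\item \emph{Grunwald--Wang} \cite[Chapter X, \S2]{AT}. Given an integer $q\geq 1$ and a finite set $S$ of finite places of $k$, there is a cyclic extension of degree $q$ which has local degree $q$ at the places of $S$ and is totally imaginary if $q$ is even.
\end{enumerate}

We call an extension as in (C) \emph{$S$-full of degree $q$}.

\begin{proposition}\label{prop:abelian}
Let $k$ be a number field, $A$ an $\FF_p[\Gamma_k]$-module of dimension $r\ge1$, and $\alpha\in\H^2(k,A)$. Let $q>r$ be a power of $p$. There is a finite set $S$ of finite places such that $\alpha_K=0$ for every $S$-full extension $K/k$ of degree $q$.
\end{proposition}

\begin{proof}
Let $M/k$ be a finite Galois extension whose group $Q$ carries the action of $\Gamma_k$ on $A'$. Let $\Lambda\subset\H^1(Q,A')$ be the finite group of classes which vanish on every cyclic subgroup of $Q$. Each $\beta\in\Lambda$ defines an extension of $\FF_p[Q]$-modules, and a dual extension of Galois modules:
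\[0\to A'\to B_\beta'\to\ZZ/p\to0,\qquad 0\to\mu_p\to B_\beta\to A\to0.\]
The first one splits over every cyclic subgroup of $Q$. Hence the second one splits at the real places, and by (B) the boundary of $\alpha$ in $\H^3(k,\mu_p)$ is zero. Choose a lifting $\alpha_\beta\in\H^2(k,B_\beta)$ of $\alpha$.

Let $S$ consist of the finite places at which some $\alpha_\beta$ is non-zero, together with one finite place which splits completely in $M$. Let $K/k$ be $S$-full of degree $q$.

\textbf{Step 1: $(\alpha_\beta)_K$ lies in $\Sha^2(K,B_\beta)$.} At the infinite places there is nothing to prove, since either $p$ is odd or $K$ is totally imaginary. It remains to consider the place $w$ over some $v\in S$. The extension $K_w/k_v$ is cyclic of degree $q$; let $\sigma\in\Gamma_{k_v}$ lift a generator of its Galois group. By (A), it is enough to show that the norm
\[1+\sigma+\dots+\sigma^{q-1}=(\sigma-1)^{q-1}\]
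vanishes on $\H^0(K_w,B'_\beta)$. On this space $(\sigma-1)^q=\sigma^q-1=0$, so it is contained in the generalized $1$-eigenspace of $\sigma$ on $B'_\beta$. As a $\langle\sigma\rangle$-module, $B'_\beta$ is isomorphic to $A'\oplus\FF_p$. Its Jordan blocks therefore have size at most $r\le q-1$, and $(\sigma-1)^{q-1}$ kills that generalized eigenspace.

In particular, $\alpha_K\in\Sha^2(K,A)$.

\textbf{Step 2: $\alpha_K$ is orthogonal to $\Sha^1(K,A')$.} One place of $S$ splits completely in $M$ and has full local degree in $K$. Hence $K\cap M=k$ and $\gal(MK/K)=Q$.

By Chebotarev's theorem, an element of $\Sha^1(K,A')$ vanishes over $MK$, so it is the inflation $\beta_K$ of a class $\beta\in\H^1(Q,A')$. Every cyclic subgroup of $Q$ is a decomposition group for $MK/K$, so $\beta\in\Lambda$. By construction, $\beta_K$ maps to zero in $\H^1(K,B'_\beta)$. Step 1 and the functoriality of the pairing now give
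\[\langle\alpha_K,\beta_K\rangle=\langle(\alpha_\beta)_K,0\rangle=0.\]
By (B), $\alpha_K=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gerbe} and \ref{thm:main}]
By Lemma~\ref{lem:frattini}, and by taking a compositum of fields of coprime degrees, we may assume that the group $G$ of $\cG$ is a $p$-group. We argue by induction on $|G|$, for all number fields at once. The case $G=1$ is clear.

Let $H=G^p[G,G]$. It is normal in $\Pi$, and $A=G/H$ is an $\FF_p[\Gamma_k]$-module of some dimension $r\ge1$. Since $p^r>r$, Proposition~\ref{prop:abelian} and (C) give an extension $K/k$ of degree $p^r$ and a point $y\in(\cG/H)(K)$. By induction, $\cG_y$ is split by an extension $L/K$ of degree dividing $|H|$. Then $L$ splits $\cG$, and $[L:k]$ divides $p^r|H|=|G|$.
\end{proof}

\begin{remark}\label{rmk:sharp}
By \cite{BL}, each of the following gerbes is the residual gerbe of a curve.
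\begin{enumerate}[(i)]
\item An element of order $N$ in $\Br(\QQ)$ defines a gerbe of degree $N$, all of whose splitting fields have degree divisible by $N$.
\item Fix $e\geq 1$ and primes $p,\ell$. Choose a number field $L$ with a completion $L_w$ containing all the extensions of $\QQ_\ell$ of degree at most $e$; there are finitely many of these. Choose a class in $\Br(L)[p]=\H^2(\QQ,\mathrm{R}_{L/\QQ}\mu_p)$ which is non-zero at $w$. A number field $K$ of degree at most $e$ embeds in $L_w$, so the class survives in $\Br(L\otimes K)$. This gives a gerbe whose group has exponent $p$ and which has no point of degree at most $e$.
\end{enumerate}
\end{remark}

\section{Curves and varieties of general type}\label{sect:curves}

Let $X$ be a smooth projective variety over $\Qbar$ with finite automorphism group $G$ of order $N$, and put $k=k_X$. The action of $\Pi/G=\Gamma_k$ on $X/G$ defines a model $\bX$ of $X/G$ over $k$. It is called the canonical model in \cite{DE} and the compression in \cite{BV}.

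The bounds of this section combine Theorem~\ref{thm:main}, which is strong when $N$ is small, with the following lemma, which is strong when $N$ is large. The lemma is due to D\`ebes and Emsalem \cite{DE}, see also \cite{BV}. We recall the proof.

\begin{lemma}\label{lem:DE}
Let $x\in\bX$ be a closed point. If $G$ acts freely over $x$, or if $X$ is a curve, then $k(x)$ is a field of definition of $X$.
\end{lemma}

\begin{proof}
The stabilizer $\Pi_y$ of a point $y\in X(\Qbar)$ over $x$ is an extension of $\Gamma_{k(x)}$ by $G_y$. If $G_y=1$, this is a section. If $X$ is a curve, then $G_y$ acts faithfully on the tangent line $T$ at $y$, hence as $\mu_e$ for some $e$. The group $\Gamma_{k(x)}$ acts semilinearly on $T^{\otimes e}$. By Hilbert's Theorem 90, there is a non-zero $v\in T$ with $v^{\otimes e}$ invariant. The stabilizer of $v$ in $\Pi_y$ maps isomorphically onto $\Gamma_{k(x)}$.
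\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:curves}]
Let $h$ be the genus of the compression $\bC$. If $h=0$, then $\bC$ has a point of degree at most $2$, and $d(C)\le2\le2\sqrt{g-1}$.

If $h\ge1$, we claim that $\bC$ has a point of degree at most $(4g-4)/N$. For $h\ge2$, an effective canonical divisor has degree $2h-2$, which is at most $(2g-2)/N$ by Riemann--Hurwitz. For $h=1$, the cover $C\to C/G$ has $b\ge1$ branch points, with ramification indices $e_i\ge2$, and
\[2g-2=N\sum_i(1-1/e_i)\ge Nb/2.\]
The branch locus descends to a divisor of degree $b$ on $\bC$, and the claim follows.

Lemma~\ref{lem:DE} gives $d(C)\le(4g-4)/N$, and Theorem~\ref{thm:main} gives $d(C)\le N$. Hence $d(C)^2\le4g-4$.
\end{proof}

The equality cases are constructed in \S\ref{sect:extremal}.

\begin{proof}[Proof of Theorem~\ref{thm:gentype}]
We use the following result of C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu \cite[Theorem 1.4]{HMX}. There is an integer $m$, depending only on $n$, such that for every smooth projective $n$-dimensional $X$ of general type and every finite $G\subset\aut(X)$, the space $V=\H^0(X,mK_X)^G$ maps $X/G$ birationally onto its image $Y$ in projective space.

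Take $G=\aut(X)$. The map $X\dashrightarrow Y$ has degree $N$. After resolving its base locus, $mK_X$ pulls back to the sum of an effective divisor and the pullback of a hyperplane. Hence
\[N\deg Y\le\vol(mK_X)=m^n\vol(X).\]
The group $\Gamma_k=\Pi/G$ acts semilinearly on $V$. Thus $Y$ descends to a subvariety of a projective space over $k$, and this subvariety is birational to $\bX$. Cutting it with a general linear subspace of codimension $n$, defined over $k$, gives a closed point of $\bX$ of degree at most $\deg Y$ over which $G$ acts freely. By Lemma~\ref{lem:DE}, $d(X)\le m^n\vol(X)/N$. Together with $d(X)\le N$, this proves the bound with $c_n=m^{n/2}$.

For the last assertion, fix curves $C_2,\dots,C_n$ over $\QQ$ of distinct genera $\ge3$ with no geometric automorphisms \cite{Poonen}. Let $C$ be a curve of large genus $g$ with $d(C)=2\sqrt{g-1}$, and put $X=C\times C_2\times\dots\times C_n$. An isomorphism between products of curves of genus $\ge2$ is a product of isomorphisms, up to the order of the factors. Hence $X$ and $C$ have the same field of moduli and the same extension \eqref{eq:ext}. So $d(X)=2\sqrt{g-1}$, while $\vol(X)$ is a constant multiple of $g-1$.
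\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
(i) By Theorem~\ref{thm:main}, after an extension of degree dividing $N$ the pair descends to a divisor in a Brauer--Severi variety $P$. Both $\mathcal O(e)$ and $\mathcal O(n+1)$ descend to $P$, so the order of its Brauer class divides $\gcd(e,n+1)$. Over a number field, this class is split by an extension of degree equal to its order.

(ii) Let $N$ be the order of the automorphism group $G$ of the cover. The fiber over an unramified point of $\PP^1(\QQ)$ consists of $e/N$ free $G$-orbits, and $\Pi$ acts on it. The stabilizer of a point of the fiber is a section over an extension of degree at most $e/N$. We conclude because $\min(N,e/N)\le\sqrt e$.
\end{proof}

\section{Curves attaining the bound}\label{sect:extremal}

Fix $n=2^m$ with $m\ge2$, and put $N=2n$. We construct a number field $k$ and a curve $C$ of genus $n^2+1$ with $k_C\subset k$, such that $G=\aut(C)$ is cyclic of order $N$ and the class $\alpha\in\H^2(k,G)$ of \eqref{eq:ext} has order $N$.

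This completes the proof of Theorem~\ref{thm:curves}. Indeed, $\alpha$ is the restriction of the corresponding class over $k_C$, which must then have order $N$ too. By corestriction, the degree over $k_C$ of any field of definition is a multiple of $N=2\sqrt{g-1}$.

\subsection{A group of monomial matrices}

Consider $n^2$ coordinates $x_j$, indexed by the odd classes $j$ modulo $2n^2$. Define linear maps $r,s,t,u$ by
\[(rx)_j=\zeta_N^jx_j,\qquad(sx)_j=x_{-j},\qquad(tx)_j=x_{j+n},\qquad(ux)_j=\zeta_{4n^2}^{\,j^2+nj}x_j.\]
The group $G=\langle r\rangle$ has order $N$, and $r^n=-1$. The group $\Delta=\langle t\rangle\rtimes\langle s\rangle$ is dihedral of order $2N$. We have $u^{4n^2}=1$ and $ur=ru$, and a direct computation gives
\begin{equation}\label{eq:rel}
srs^{-1}=r^{-1},\quad trt^{-1}=r^{1+n},\quad sus^{-1}=r^{-1}u,\quad tut^{-1}=r^{1+n}u.
\end{equation}
Hence $G$ is normal in $H=\langle r,s,t,u\rangle$, and $(\delta,i)\mapsto\delta u^i$ is a homomorphism
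\[\Delta\times\ZZ/4n^2\to H/G.\]
The group $\Delta$ acts on $G\simeq\ZZ/N$ through the character $\psi$ with $\psi(s)=-1$ and $\psi(t)=1+n$. Let $\varepsilon,\lambda:\Delta\to\ZZ/2$ be the characters with
\[\varepsilon(s)=1,\quad\varepsilon(t)=0,\qquad\lambda(s)=\lambda(t)=1.\]

\subsection{An elliptic curve}

For $\tau$ in the upper half plane, the theta functions
\[\theta_j(z,\tau)=\sum_{l\equiv j\ (2n^2)}\exp\Bigl(2\pi i\Bigl(\frac{l^2\tau}{8n^2}+\frac{lz}2\Bigr)\Bigr)\]
form a basis of the sections of a line bundle of degree $n^2$ on $\CC/(\ZZ+\ZZ\tau)$, see \cite[Chapter I]{Mumford}. They embed this torus as an elliptic normal curve $E_\tau\subset\PP^{n^2-1}$. The series shows that
\begin{align*}
\theta_j(z+1/n,\tau)&=\zeta_N^j\theta_j(z,\tau),&\theta_j(-z,\tau)&=\theta_{-j}(z,\tau),\\
\theta_j(z+\tau/N,\tau)&=\phi(z,\tau)\theta_{j+n}(z,\tau),&\theta_j(z+1/N,\tau+2)&=\zeta_{4n^2}^{\,j^2+nj}\theta_j(z,\tau),
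\end{align*}
where $\phi$ is invertible and does not depend on $j$. Thus $r,s,t$ stabilize $E_\tau$ and act on it as $z\mapsto z+1/n$, $z\mapsto-z$ and $z\mapsto z+\tau/N$. Moreover, $u(E_\tau)=E_{\tau+2}$.

\begin{lemma}\label{lem:E}
There are a number field $k\ni\zeta_{4n^2}$, a surjective homomorphism $\kappa:\Gamma_k\to\ZZ/4n^2$ and a genus one normal curve $E\subset\PP^{n^2-1}_{\Qbar}$ with the following properties. The curve $E$ is stabilized by $r,s,t$, the group $G/\{\pm1\}$ acts freely on it, and $u^{\kappa(\sigma)}\sigma(E)=E$ for every $\sigma\in\Gamma_k$.
\end{lemma}

\begin{proof}
Let $Y$ be the smallest closed $\Qbar$-subvariety of the Hilbert scheme of $\PP^{n^2-1}$ whose complex points include all the $E_\tau$. It is irreducible, because $\tau\mapsto E_\tau$ is holomorphic on a connected manifold. It is fixed pointwise by $r,s,t$ and stabilized by $u$. Replace $Y$ with the $u$-stable dense open subset of smooth genus one normal curves on which $G/\{\pm1\}$ acts freely.

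The action of $u$ on $Y$ is not trivial. Otherwise $u$ would act on a general $E_\tau$ as $z\mapsto\pm z+z_0$. Then $tut^{-1}u^{-1}$ would be the translation by $0$ or by $\tau/n$, whereas by \eqref{eq:rel} it is the translation by $1/n$.

So $\langle u\rangle$ acts on $Y$ through a non-trivial cyclic $2$-group $U$. Descend $Y$ to a number field containing $\zeta_{4n^2}$. Apply Hilbert's irreducibility theorem to the composition of $Y\to Y/U$ with a generically finite map to an affine space. We get a closed point of $Y/U$ over which $U$ acts freely and whose inverse image in $Y$ is a single point. Let $k$ be its residue field and $E$ a geometric point over it. There is a surjective homomorphism $\bar\kappa:\Gamma_k\to U$ with $\bar\kappa(\sigma)\sigma(E)=E$. By Kummer theory it lifts to $\kappa:\Gamma_k\to\ZZ/4n^2$, and $\kappa$ is surjective because it is so modulo $2$.
\end{proof}

Let $y\in k^*$ be a non-square corresponding to the quadratic character $\kappa\bmod2$. Note that $-1$ is a square in $k$. We write $(a,b)\in\Br(k)[2]$ for the class of a quaternion algebra.

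\subsection{A dihedral extension}

\begin{lemma}\label{lem:rho}
There is a homomorphism $\rho:\Gamma_k\to\Delta$ such that the elements $a,c\in k^*$ corresponding to $\varepsilon\rho$ and $\lambda\rho$ satisfy the following conditions.
\begin{enumerate}[(i)]
\item At every place of $k$, one of $a$, $c$, $ac$ is a square.
\item There is exactly one place $v$ at which $a$ is a square and $(y,c)_v\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y$ is not a square, there is $c\in k^*$ with $(y,c)\ne0$. Choose a place $v_1$ with $(y,c)_{v_1}\ne0$. Let $\Sigma$ be the set of finite places $v$ such that $v\mid2$, or $c$ is not a unit at $v$, or $(y,c)_v\ne0$. By Dirichlet's theorem for ray classes, there are $a\in k^*$ and a finite place $v_0\notin\Sigma$ such that
\begin{itemize}
\item $a$ is a square at $v_1$, and $ac$ is a square at the other places of $\Sigma$;
\item $a$ has valuation $1$ at $v_0$, and is a unit at the other finite places outside $\Sigma$.
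\end{itemize}
Condition (i) holds at the places of $\Sigma$ and at the infinite places, which are complex. It also holds at any odd place where $a$ and $c$ are units. So it holds at every $v\ne v_0$. Since $(c,c)=(c,-1)=0$, this gives $(a,c)_v=0$ for $v\ne v_0$. By reciprocity $(a,c)=0$, and hence $c$ is a square at $v_0$. This proves (i).

If $(y,c)_v\ne0$ and $v\ne v_1$, then $v\in\Sigma$ and $c$ is not a square at $v$, so neither is $a$. This proves (ii). By reciprocity there is at least one such $v$, so $a$ is not a square in $k$.

As $(a,ac)=0$, the element $ac$ is the norm of some $x\in k(\sqrt a)^*$. Let $\ZZ/N(a)$ be the quadratic twist of $\ZZ/N$ by $a$. The corestriction of the Kummer class of $x$ is a class in $\H^1(k,\ZZ/N(a))$, and its reduction modulo $2$ corresponds to $ac$. A cocycle representing it, together with the character of $a$, defines a homomorphism $\rho:\Gamma_k\to\ZZ/N\rtimes\ZZ/2=\Delta$. By construction $\varepsilon\rho$ corresponds to $a$ and $(\varepsilon+\lambda)\rho$ to $ac$.
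\end{proof}

\subsection{The curve}

The pair $(\rho,\kappa)$ gives a homomorphism $\Gamma_k\to H/G$. Let $\Pi=H\times_{H/G}\Gamma_k$, which is an extension of $\Gamma_k$ by $G$. The matrices in $H$ have entries in $k$, so $\Pi$ acts on $\Qbar^{n^2}$ by $(h,\sigma)x=h\sigma(x)$. By Lemma~\ref{lem:E}, this action stabilizes $E$.

Let $W$ be the space of $G$-invariant quadratic forms over $\Qbar$. The group $\Pi/G=\Gamma_k$ acts semilinearly on $W$, so the $\Pi$-invariant forms are Zariski dense in $W$. For a general $\Pi$-invariant form $f$, define
\[C=\{(x:w)\mid x\in E,\ w^2=f(x)\}\subset\PP^{n^2}.\]
The group $\Pi$ acts on $C$ by $(x:w)\mapsto(h\sigma(x):\sigma(w))$. The action of $G$ is faithful, and $r^n=-1$ is the involution of the double cover $C\to E$.

\begin{lemma}\label{lem:aut}
The curve $C$ is smooth of genus $n^2+1$, and $\aut(C)=G$.
\end{lemma}

\begin{proof}
The bundle $\mathcal O_E(2)$ has degree $2n^2$ and is equivariant for the free action of $G/\{\pm1\}$. It therefore descends to a line bundle $L$ of degree $N\ge8$ on the genus one curve $E/G$. Since $E$ is projectively normal, $W\to\H^0(E/G,L)$ is surjective. So the branch divisor of $C\to E$ is the inverse image of a general member of the very ample system $|L|$. It is reduced of degree $2n^2$, and $C$ is smooth of genus $n^2+1\ge17$.

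By the Castelnuovo--Severi inequality, a curve of genus at least $6$ has at most one involution with quotient of genus one. Hence $\aut(C)/\{\pm1\}$ is a group of automorphisms of $E$ which stabilize the branch divisor. Only finitely many automorphisms $\gamma$ of $E$ preserve the class of $\mathcal O_E(2)$. If such a $\gamma$ is not in $G/\{\pm1\}$, there is a point $P$ such that $P$ and $\gamma(P)$ have different images in $E/G$. Some member of $|L|$ contains the first image and not the second. So $\gamma$ does not stabilize the inverse image of a general member of $|L|$.
\end{proof}

It follows that $k_C\subset k$, and that $\Pi$ is the extension \eqref{eq:ext} of $C$ over $k$. Let $\alpha\in\H^2(k,G)$ be its class. From now on we write $G=\ZZ/N$ additively, and we regard $\psi,\varepsilon,\lambda$ as characters of $\Gamma_k$ through $\rho$.

\subsection{The order of $\alpha$}

\begin{proposition}\label{prop:order}
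The class $\alpha$ has order $N$.
\end{proposition}

\begin{proof}
The image $\bar\alpha$ of $\alpha$ in $\H^2(k,G/2G)=\Br(k)[2]$ is the pullback along $(\rho,\kappa)$ of a central extension of $\Delta\times\ZZ/4n^2$ by $\ZZ/2$. This extension splits over each of the two factors. By \eqref{eq:rel}, the commutator of $\delta\in\Delta$ with $u^i$ is $i\lambda(\delta)\in\ZZ/2$. Hence the class is the cup product of the two characters, that is,
\[\bar\alpha=(y,c).\]

Consider the mutually dual exact sequences
\[0\to\ZZ/2\xrightarrow{\,n\,}G\to G/nG\to0,\qquad0\to2G'\to G'\to\ZZ/2\to0,\]
with boundary maps $\partial$ and $\partial'$. The class $n\alpha$ is the image of $\bar\alpha$ under the first map. Suppose that $n\alpha=0$. Then $(y,c)=\partial\xi$ for some $\xi\in\H^1(k,G/nG)$.

Since $\zeta_N\in k$ and $\psi^2=1$, we may identify $G'$ with $\ZZ/N$, with $\Gamma_k$ acting through $\psi$. Then $\partial'(1)\in\H^1(k,2G')$ is the class of the cocycle $\psi-1$. Let $\beta\in\H^1(k,2G')$ be the class of the cocycle $n\lambda$. We compute $\beta$ at each place $v$, using Lemma~\ref{lem:rho}(i).
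\begin{itemize}
\item If $a$ is a square at $v$, then $\rho(\Gamma_{k_v})\subset\langle t\rangle$. There $\psi-1=n\lambda$, so $\beta_v=\partial'(1)$.
\item If $c$ is a square at $v$, then $\lambda$ vanishes on $\Gamma_{k_v}$, so $\beta_v=0$.
\item If $ac$ is a square at $v$, then $\rho(\Gamma_{k_v})\subset\langle s,t^2\rangle$. There $\lambda=\varepsilon$ and $\psi=(-1)^\varepsilon$, so $n\lambda$ is the coboundary of $n/2$. Since $4\mid n$, we have $n/2\in2G'$, and $\beta_v=0$.
\end{itemize}
The cup product $\xi\cup\beta$ lies in $\Br(k)$, and $\xi\cup\partial'(1)=\pm\partial\xi=(y,c)$. By reciprocity and Lemma~\ref{lem:rho}(ii),
\[0=\sum_v\inv_v(\xi\cup\beta)=\sum_{v:\ a\in k_v^{*2}}\inv_v(y,c)=\frac12,\]
a contradiction. Hence $n\alpha\ne0$. As $N=2n$ is a power of $2$, the order of $\alpha$ is $N$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and \ref{thm:curves} fail over general fields. Let $\ell\ge8$ be a power of $2$, and let $E\subset\PP^{\ell-1}_\CC$ be an elliptic normal curve with its Heisenberg group $H$ of order $\ell^3$. Repeat the construction of $C$ with $G=\{\pm1\}$, using a generic $H/G$-torsor over a function field $F$. The result has genus $\ell+1$ and automorphism group $\{\pm1\}$. By \cite[Theorem 4.4]{KM}, the index of its class in $\Br(F)$ is the greatest common divisor of the dimensions of the representations of $H$ on which $-1$ acts as $-\mathrm{id}$. This is $\ell=g-1$.
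\end{remark}

\section{Cyclic fields of definition}\label{sect:cyclic}

We now prove Theorem~\ref{thm:cyclic}, using the following result.

\begin{theorem}[{Demeio \cite[Theorem 1.1]{Demeio}}]\label{thm:demeio}
Let $X$ be a homogeneous space of $\SL_m$ over a number field $K$, with finite solvable geometric stabilizers. Then $X(K)$ is dense in the set of points of $\prod_wX(K_w)$ which are orthogonal to the unramified Brauer group of $X$.
\end{theorem}

Our task is to show that the Brauer--Manin obstruction vanishes over every $S$-full extension. We do this by constructing a trace from the unramified Brauer group of a gerbe to the Brauer group of the base field. The standard facts on Brauer groups used below can be found in \cite{CTS}.

\subsection{Unramified invariants}

Fix a prime $p$, and let $\cG$ be a gerbe over a field $F$ whose group $G$ is a $p$-group. Let $I(\cG)$ be the group of rules $b$ which attach an element $b(x)\in\Br(L)\{p\}$ to every extension $L/F$ and every isomorphism class $x\in\cG(L)$, subject to two conditions:
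\begin{itemize}
\item $b$ is compatible with extensions of $L$;
\item $b(x)$ is unramified at every discrete valuation of $L$ which is trivial on $F$.
\end{itemize}
Such a $b$ restricts to base changes of $\cG$ and to the fibers $\cG_y$. If $G=1$, then $I(\cG)=\Br(F)\{p\}$.

\begin{lemma}\label{lem:constant}
Assume that $G=\mu_p^s$ as a Galois module, and let $b\in I(\cG)$. There is $\beta\in\Br(F)\{p\}$ with $b(x)=\beta_L$ for all $L/F$ and all $x\in\cG(L)$. The element $p\beta$ depends only on $b$.
\end{lemma}

\begin{proof}
If $\cG(L)$ is not empty, its isomorphism classes form a torsor under $(L^*/L^{*p})^s$. We first show that $b$ is constant on this set. Fix $x\in\cG(L)$, and let a variable $T$ act through one of the $s$ factors. The class $b(T\cdot x)\in\Br(L(T))$ is unramified over $L$, so it is a constant $\gamma\in\Br(L)$. For $a\in L^*$, the element $T/a$ is a $p$-th power in $L((T-a))$. Since $\Br(L)$ injects into the Brauer group of this field, $b(a\cdot x)=\gamma$. This proves the claim.

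Let $\alpha_1,\dots,\alpha_s\in\Br(F)[p]$ be the components of the class of $\cG$, and let $Y$ be the product of their Brauer--Severi varieties. There is a point $\eta\in\cG(F(Y))$. The class $b(\eta)$ is unramified, so it lies in $\Br(Y)$. The map $\Br(F)\to\Br(Y)$ is surjective, with kernel generated by the $\alpha_i$. Hence $b(\eta)$ comes from some $\beta\in\Br(F)\{p\}$, and $p\beta$ is determined by $b(\eta)$.

If $x\in\cG(L)$, then $Y_L$ is rational, so $\Br(L)$ injects into $\Br(L(Y))$. Over $L(Y)$, the first paragraph gives $b(x)=b(\eta)=\beta$.
\end{proof}

\subsection{The trace}

\begin{proposition}\label{prop:trace}
There are homomorphisms $\tr_\cG:I(\cG)\to\Br(F)\{p\}$, compatible with extensions of $F$ and equal to the identity for $G=1$, with the following properties. Here $H\subset G$ is normal in $\Pi$.
\begin{enumerate}[(i)]
\item If $y\in(\cG/H)(F)$, then $\tr_\cG(b)=[G:H]\tr_{\cG_y}(b)$.
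\item If $G/H\simeq\mu_p$, $[F':F]=p$ and $y\in(\cG/H)(F')$, then $\tr_\cG(b)=\cores_{F'/F}\tr_{\cG_y}(b)$.
\item If $F=\RR$ and $G\ne1$, then $\tr_\cG=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $F$ \emph{good} if $\mu_p\subset F$ and $\Pi$ acts on $G$ through a $p$-group. Every $F$ has a good extension of degree prime to $p$, given by a Sylow subgroup of the image of $\Pi$ in $\aut(G)\times\aut(\mu_p)$. Extensions of good fields are good. Over a good field, every chain of subgroups of $G$ which are normal in $\Pi$ can be refined to a \emph{flag}, i.e.\ such a chain from $1$ to $G$ with all quotients isomorphic to $\mu_p$.

\textbf{Step 1: subgroups of order $p$.} Let $F$ be good, and let $Z\subset G$ be a subgroup of order $p$ which is normal in $\Pi$. Take $b\in I(\cG)$ and $y\in(\cG/Z)(L)$. By Lemma~\ref{lem:constant}, the restriction of $b$ to $\cG_y$ is a constant $\beta\in\Br(L)\{p\}$. Put
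\[(t_Zb)(y)=p\beta.\]
This is well defined and compatible with extensions of $L$.

We check that $p\beta$ is unramified at any discrete valuation of $L$ which is trivial on $F$. After completing, we may assume $L=\kappa((\pi))$. The class of $\cG_y$ is the sum of some $\alpha_0\in\Br(\kappa)$ and a symbol $(a,\pi)_p$. Let $\kappa'$ be the function field of a Brauer--Severi variety of $\alpha_0$. The field $L'=\kappa'((\pi^{1/p}))$ splits $\cG_y$, so $\beta_{L'}$ is a value of $b$ and is unramified. Its residue is the restriction to $\kappa'$ of $p$ times the residue of $\beta$. Since $\kappa$ is algebraically closed in $\kappa'$, the residue of $p\beta$ is zero. We have thus defined $t_Z:I(\cG)\to I(\cG/Z)$.

\textbf{Step 2: good fields.} Define $\tr_\cG$ by composing the maps of Step 1 along a flag. We show by induction on $|G|$ that the flag does not matter. By induction, the result depends only on the smallest non-trivial term of the flag. Let $Z\ne Z'$ be two such terms. Then $ZZ'\simeq\mu_p^2$, so by Lemma~\ref{lem:constant} the invariant $b$ is a constant $\beta$ on the fiber over any point $y$ of $\cG/ZZ'$. The two maps $I(\cG)\to I(\cG/ZZ')$, through $\cG/Z$ and through $\cG/Z'$, both give the value $p^2\beta$ at $y$. So they agree, and flags starting with $Z$ and with $Z'$ give the same trace. The trace clearly commutes with extensions of $F$.

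\textbf{Step 3: arbitrary fields.} Choose a good extension $F_1/F$ of degree $e$ prime to $p$, and put
\[\tr_\cG(b)=e^{-1}\cores_{F_1/F}\tr_{\cG_{F_1}}(b).\]
Let $L/F$ be any good extension, and write $L\otimes_FF_1=\prod L_i$. The restriction of $\tr_\cG(b)$ to $L$ is
\[e^{-1}\sum_i\cores_{L_i/L}\tr_{\cG_{L_i}}(b)=e^{-1}\sum_i[L_i:L]\tr_{\cG_L}(b)=\tr_{\cG_L}(b).\]
Restriction along an extension of degree prime to $p$ is injective on $p$-primary Brauer groups. Hence $\tr_\cG$ does not depend on $F_1$, and it commutes with all extensions of $F$.

\textbf{Step 4: the properties.} To prove (i) and (ii), we may replace $F$ with $F_1$; in (ii), note that $F'\otimes_FF_1$ is a field. Choose a flag containing $H$, and let $b'\in I(\cG/H)$ be the image of $b$ under the corresponding maps. By construction, $\tr_\cG(b)=\tr_{\cG/H}(b')$ and $b'(y)=\tr_{\cG_y}(b)$.

In case (i), each of the remaining maps multiplies the value at the image of $y$ by $p$. In case (ii), $b'$ is a constant $\beta$, and
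\[\tr_{\cG/H}(b')=p\beta=\cores_{F'/F}b'(y).\]
Finally, (iii) is obvious for odd $p$. For $p=2$, the field $\RR$ is good and the trace takes values in $2\Br(\RR)=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be a non-archimedean local field, and $K/F$ a cyclic extension of degree $|G|$. There is a point $x\in\cG(K)$ such that $\cores_{K/F}b(x)=\tr_\cG(b)$ for every $b\in I(\cG)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. Let $H$ be maximal among the proper subgroups of $G$ which are normal in $\Pi$. Then $A=G/H$ is a simple $\FF_p[\Gamma_F]$-module. Let $F'\subset K$ be the subextension of degree $|A|$.

If $F$ splits $\cG/H$, let $y\in(\cG/H)(F')$ be the base change of an $F$-point. Otherwise $\H^2(F,A)\ne0$, so $A\simeq\mu_p$ by local duality. In this case $F'$ splits $\cG/H$, and we let $y$ be any $F'$-point. By parts (i) and (ii) of Proposition~\ref{prop:trace} respectively, in both cases
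\[\tr_\cG(b)=\cores_{F'/F}\tr_{\cG_y}(b).\]
Now apply the induction hypothesis to $\cG_y$ and $K/F'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

If $K$ is $S$-full of degree $N$, so are its subextensions of degree the $p$-part of $N$, for their respective degrees. By Lemma~\ref{lem:frattini}, we may therefore assume that $G$ is a non-trivial $p$-group.

There is a homogeneous space $X$ of $\SL_m$ over $k$ with $[X/\SL_m]\simeq\cG$ \cite[\S3]{DL}. For instance, take the frames of determinant $1$ of a faithful vector bundle on $\cG$ with trivialized determinant. For every $L/k$, the isomorphism classes in $\cG(L)$ are the $\SL_m(L)$-orbits in $X(L)$.

Let $X^c$ be a smooth projective compactification of $X$. It is geometrically unirational, so $\Br(X^c)/\Br(k)$ is finite. This quotient is a $p$-group. Indeed, it embeds in $\Br(X)/\Br(k)$, the invertible functions on $X_{\Qbar}$ are constant, and both $\Pic(X_{\Qbar})=\Hom(G,\Qbar^*)$ and $\Br(X_{\Qbar})=\H^2(G,\Qbar^*)$ are $p$-groups. Choose a finite set $B\subset\Br(X^c)\{p\}$ which generates the quotient.

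Each $b\in B$ defines an element of $I(\cG)$. It is constant on $\SL_m(L)$-orbits because $\Br(\SL_{m,L})=\Br(L)$, and its values are unramified because $X^c$ is proper.

By \cite[Proposition 3.1.1]{Liang}, there is a finite Galois extension $M/k$ such that
\[\Br(X^c)/\Br(k)\to\Br(X^c_K)/\Br(K)\]
is bijective for every finite $K/k$ linearly disjoint from $M$. Choose $S$ with the following two properties.
\begin{itemize}
\item It contains a place which splits completely in $M$.
\item For every finite $v\notin S$, there is a point $x_v\in X(k_v)$ at which all $b\in B$ vanish.
\end{itemize}
The second condition holds for $S$ large: spread out $X$ and $B$, and use the Lang--Weil estimates and Hensel's lemma.

Let $K/k$ be $S$-full of degree $N$. It is linearly disjoint from $M$, so $B$ generates $\Br(X^c_K)/\Br(K)$. For each place $w$ of $K$, lying over a place $v$ of $k$, choose $x_w\in X(K_w)$ as follows.
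\begin{itemize}
\item If $v\in S$, lift the point given by Lemma~\ref{lem:local}. Since corestriction preserves invariants, $\inv_wb(x_w)=\inv_v\tr_\cG(b)$.
\item If $v\notin S$ is finite, take $x_w=x_v$. Then $b(x_w)=0$, and $\inv_v\tr_\cG(b)=0$ by Proposition~\ref{prop:trace}(i) with $H=1$.
\item If $v$ is infinite, take any point. One exists: if $K_w=\RR$, then $p$ is odd and \eqref{eq:ext} splits over $\RR$. We have $b(x_w)=0$ because $\Br(K_w)\{p\}=0$, and $\inv_v\tr_\cG(b)=0$ by Proposition~\ref{prop:trace}(iii).
\end{itemize}
For every $b\in B$, reciprocity applied to $\tr_\cG(b)\in\Br(k)$ gives
\[\sum_w\inv_wb(x_w)=\sum_v\inv_v\tr_\cG(b)=0.\]
So $(x_w)$ is orthogonal to $\Br(X^c_K)$. By Theorem~\ref{thm:demeio}, $X(K)\ne\emptyset$, and hence $K$ splits $\cG$. Such a $K$ exists by (C), which proves the last assertion of the theorem.\qed

\begin{thebibliography}{HMX}

\bibitem[AT]{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea, 2009.

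\bibitem[BL]{BL} D.~Bragg and M.~Lieblich, \emph{Murphy's law for algebraic stacks}, arXiv:2402.00862.

\bibitem[Br1]{plane} G.~Bresciani, \emph{The field of moduli of plane curves}, arXiv:2303.01454.

\bibitem[Br2]{uniform} G.~Bresciani, \emph{Uniform bounds for fields of definition in projective spaces}, arXiv:2405.03621.

\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. \textbf{160} (2024), 982--1003.

\bibitem[BY]{BY} G.~Bresciani and T.~Yang, \emph{Neutral representations in dimension $\le3$ and fields of moduli}, arXiv:2604.08773.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[DD]{DD} P.~D\`ebes and J.-C.~Douai, \emph{Algebraic covers: field of moduli versus field of definition}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{30} (1997), 303--338.

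\bibitem[DE]{DE} P.~D\`ebes and M.~Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999), 42--56.

\bibitem[DL]{DL} C.~Demarche and G.~Lucchini Arteche, \emph{Le principe de Hasse pour les espaces homog\`enes: r\'eduction au cas des stabilisateurs finis}, arXiv:1704.08646.

\bibitem[Dem]{Demeio} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem[Der]{Derome} G.~Derome, \emph{Corps de d\'efinition et points rationnels}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 45--55.

\bibitem[DS]{DS} J.~R.~Doyle and J.~H.~Silverman, \emph{A uniform field-of-definition/field-of-moduli bound for dynamical systems on $\PP^N$}, J. Number Theory \textbf{195} (2019), 1--22.

\bibitem[Fl]{Florence} M.~Florence, \emph{Z\'ero-cycles de degr\'e un sur les espaces homog\`enes}, Int. Math. Res. Not. (2004), 2897--2914.

\bibitem[HMX]{HMX} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

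\bibitem[HW]{HW} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020), 775--805.

\bibitem[KM]{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[Li]{Liang} Y.~Liang, \emph{Arithmetic of $0$-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 35--56.

\bibitem[Mi]{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Mu]{Mumford} D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

\bibitem[Po]{Poonen} B.~Poonen, \emph{Varieties without extra automorphisms I: curves}, Math. Res. Lett. \textbf{7} (2000), 67--76.

\bibitem[Sp]{Springer} T.~A.~Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, Proc. Sympos. Pure Math. \textbf{9} (1966), 164--182.

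\bibitem[We]{Weil} A.~Weil, \emph{The field of definition of a variety}, Amer. J. Math. \textbf{78} (1956), 509--524.

\bibitem[Wo]{Wolfart} J.~Wolfart, \emph{ABC for polynomials, dessins d'enfants and uniformization: a survey}, Elementare und analytische Zahlentheorie, Franz Steiner, 2006, 313--345. The question is quoted in arXiv:1205.6409.

\end{thebibliography}

\end{document}
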